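# The exact order of magnitude in the cluster partition problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kane and Tao proved that a family of $N$ sets contains at most $N^{3/p}$ triples with $A=A_1\uplus A_2$, where $p=\log_3(27/4)$, and that the exponent is optimal. We show that the maximum number of such triples is
$$\Theta\big(N^{3/p}(\log N)^{-(1-3/(2p))}\big)=\Theta\big(N^{1.7259\ldots}(\log N)^{-0.1370\ldots}\big).$$
We also determine the order of magnitude for partitions into any fixed number of parts, improving a theorem of Ivanisvili, and prove a sharp version for families of unequal sizes.

## 1. Introduction

Logarithms are natural unless a base is shown. For $k\ge3$, let $P_k(N)$ be the maximum, over families $X$ of $N$ sets, of
$$\big|\{(A_1,\dots,A_{k-1},A)\in X^k: A=A_1\uplus\dots\uplus A_{k-1}\}\big|.$$
Put
$$p_k=\log_k\frac{k^k}{(k-1)^{k-1}},\qquad \gamma_k=\frac12\Big(k-1-\frac{k}{p_k}\Big).$$
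Lemma 4 below shows that $\gamma_k>0$ for $k\ge3$.

### Previous results

The best upper bound I know of is
$$P_k(N)\le N^{k/p_k}.\tag{1}$$
It is due to Kane and Tao [1] for $k=3$ and to Ivanisvili [2] for general $k$; the general case is also sketched in [1]. The construction in [1], which uses two layers of the cube, shows that the exponent cannot be lowered. However, that construction falls short of (1) by an unbounded factor.

The later work I know, such as [3–6], concerns additive energies and other sharp norm inequalities on cubes, and does not improve (1). This account of the literature is from memory.

The bound (1) comes from the inequality
$$f_1*\dots*f_k(1^n)\le\prod_i\|f_i\|_{p_k}$$
for functions on $\{0,1\}^n$. Equality holds here in every dimension for $f_i(x)=(k-1)^{-|x|/p_k}$. An improvement of (1) must therefore use the fact that the relevant functions are indicators.

### New results

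**Theorem 1.** For every $k\ge3$ there are $b_k,c_k>0$ such that, for all $N\ge1$,
$$b_k\,\frac{N^{k/p_k}}{(1+\log N)^{\gamma_k}}\ \le\ P_k(N)\ \le\ \frac{N^{k/p_k}}{(1+c_k\log N)^{\gamma_k}}.$$

The upper bound is the new part. It is strictly stronger than (1) for every $N\ge2$, and it is optimal up to a constant factor. The lower bound comes from evaluating the known construction. I do not determine the best constants.

Theorem 1 follows from a more general inequality. For families $X_1,\dots,X_k$ of subsets of a finite set $\Omega$, let
$$\Lambda(X_1,\dots,X_k)=\big|\{(A_1,\dots,A_k)\in X_1\times\dots\times X_k: A_1\uplus\dots\uplus A_k=\Omega\}\big|.$$
Let $\Delta$ be the simplex of probability vectors in $\mathbb R^k$, and let $\bar q=(1/k,\dots,1/k)$.

**Theorem 2.** For every $k\ge3$ there are a compact neighbourhood $Q$ of $\bar q$ in the interior of $\Delta$ and a constant $c>0$ with the following property. For $q\in Q$, the equations
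$$q_j^{r_j}\prod_{i\ne j}(1-q_i)^{r_i}=q_j\qquad(1\le j\le k)\tag{2}$$
have a unique solution $r\in\mathbb R^k$, and $\gamma=\frac12(k-1-\sum_i r_i)$ is positive. Moreover, all nonempty families $X_1,\dots,X_k$ on any finite ground set satisfy
$$\Lambda(X_1,\dots,X_k)\le\frac{\prod_i|X_i|^{r_i}}{\big(1+c\sum_i\log|X_i|\big)^{\gamma}}.\tag{3}$$
For $q=\bar q$ we have $r_i=1/p_k$ and $\gamma=\gamma_k$.

This implies that complete layers are extremal up to a constant factor, even when their sizes differ by a small power.

**Corollary 3.** Let $m_1,\dots,m_k$ be positive integers with sum $n$, and suppose that $(m_i/n)_i\in Q$. If $X_1,\dots,X_k$ are families on a finite ground set of any size and $|X_i|\le\binom n{m_i}$ for all $i$, then
$$\Lambda(X_1,\dots,X_k)\le C_k\,\frac{n!}{m_1!\cdots m_k!}.$$

The layers $X_i=\binom{[n]}{m_i}$ give exactly $n!/(m_1!\cdots m_k!)$ partitions.

### Method and credit

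As in [1], we remove one ground element at a time. We strengthen the induction hypothesis by a factor that depends on all the numbers $\log|X_i|$.

The only nontrivial split that loses nothing in the Kane–Tao induction moves the vector $(\log|X_i|)_i$ like a random walk with one time dimension and $k-1$ space dimensions. This walk must end at the origin, and steering it there has a cost. We measure the cost with an explicit supersolution of a nonlinear heat equation.

Strengthening an induction on the cube in this way is the Bellman function method, as in Bobkov [7]. The entropy identity (5) is the standard duality between entropy inequalities and Brascamp–Lieb inequalities; see [8]. Comparison with nonlinear parabolic equations was used for controlled random walks by Armstrong and Zeitouni [9]. The proofs below do not rely on results from these papers or on numerical verification.

## 2. The inequality for one ground element

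We need the one-dimensional inequality of [1, 2] together with its equality cases, so we include a proof.

**Lemma 4.** The sequence $(p_k)_{k\ge2}$ is strictly decreasing, $p_2=2$, and $p_k>k/(k-1)$ for $k\ge3$.

*Proof.* We have $p_k=1+A(\log k)/\log k$, where $A(\ell)=-(e^\ell-1)\log(1-e^{-\ell})$. Now $A(0+)=0$, and
$$A'(\ell)=\sum_{m\ge1}\frac{e^{-m\ell}}{m+1}$$
is strictly decreasing. Hence $A(\ell)/\ell$ is strictly decreasing. The value $p_2=2$ is immediate. With $d=k-1\ge2$, the last claim is equivalent to $(1+1/d)^{d^2}>1+d$, which is Bernoulli's inequality. ∎

Write $\rho=1/p_k$. For $k\ge3$ we thus have
$$\tfrac12<\rho<1-\tfrac1k.$$
With the usual conventions at the endpoints, put
$$H(\pi)=-\sum_i\pi_i\log\pi_i,\qquad h(s)=-s\log s-(1-s)\log(1-s),$$
$$\operatorname{kl}(s,a)=s\log\frac sa+(1-s)\log\frac{1-s}{1-a}.$$
We will use Pinsker's inequality $\operatorname{kl}(s,a)\ge2(s-a)^2$.

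**Lemma 5.** For $k\ge3$, the function
$$E_k(\pi)=\frac1{p_k}\sum_i h(\pi_i)-H(\pi)$$
is nonnegative on $\Delta$. It vanishes exactly at $\bar q$ and at the vertices $e_1,\dots,e_k$.

*Proof.* Direct substitution shows that $E_k$ vanishes at the stated points. We induct on $k$, starting from $E_2\equiv0$.

If $\pi$ has a zero coordinate, delete it to obtain $\pi'$. Then
$$E_k(\pi)=E_{k-1}(\pi')+\Big(\frac1{p_k}-\frac1{p_{k-1}}\Big)\sum_i h(\pi_i),$$
which is positive unless $\pi$ is a vertex. It therefore suffices to show that any global minimizer $\pi$ in the interior of $\Delta$ equals $\bar q$.

Write $E_k(\pi)=\sum_i f(\pi_i)$, where
$$f(s)=\rho h(s)+s\log s,\qquad f''(s)=\frac{1-\rho-s}{s(1-s)}.$$
At an interior minimizer, all the $f'(\pi_i)$ are equal. Two coordinates $\pi_i,\pi_j$ cannot both exceed $1-\rho$, since the second derivative in direction $e_i-e_j$ would then be negative. As $f'$ is strictly increasing on $(0,1-\rho]$, at least $d=k-1$ coordinates share a value $s\in(0,1/d)$.

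Thus $E_k(\pi)=\varphi(s)$, where $\varphi(s)=df(s)+f(1-ds)$. We have $\varphi(0)=\varphi(1/k)=\varphi'(1/k)=0$ and
$$\varphi''(s)=\frac{d\,[(k\rho-1)s-(2\rho-1)]}{s(1-s)(1-ds)}.$$
The number $s_0=(2\rho-1)/(k\rho-1)$ lies in $(0,1/k)$, because $\frac12<\rho<1-\frac1k$.

On $[s_0,1/d)$ the function $\varphi$ is strictly convex, so it is positive there except at $1/k$. In particular $\varphi(s_0)>0$. Concavity on $[0,s_0]$ then gives $\varphi>0$ on $(0,s_0]$. Since the minimum of $E_k$ is at most $0$, we must have $s=1/k$. ∎

For $a\in[0,1]^k$, define vectors $D_1(a),\dots,D_k(a)\in[0,\infty]^k$ by
$$D_j(a)_i=\begin{cases}-\log a_i,&i=j,\\-\log(1-a_i),&i\ne j.\end{cases}$$
For $\pi\in\Delta$, with the convention $0\cdot\infty=0$, we have
$$\sum_j\pi_jD_j(a)_i=h(\pi_i)+\operatorname{kl}(\pi_i,a_i).\tag{4}$$

Let $s\in(0,\infty)^k$ and $u\in\mathbb R^k$. Suppose that $Z=\sum_j e^{-s\cdot D_j(a)+u_j}$ is positive, and put $\pi_j=e^{-s\cdot D_j(a)+u_j}/Z$. Whenever $\pi_j>0$, we have $\log Z=-\log\pi_j-s\cdot D_j(a)+u_j$. Averaging with weights $\pi_j$ and using (4) gives
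$$\log Z=H(\pi)-\sum_i s_ih(\pi_i)-\sum_i s_i\operatorname{kl}(\pi_i,a_i)+\pi\cdot u.\tag{5}$$

For $\beta>0$, put
$$S_\beta(a)=\sum_j\Big(a_j\prod_{i\ne j}(1-a_i)\Big)^\beta.$$
The next lemma says that, away from $\bar q$, the exponent $\rho$ can be lowered.

**Lemma 6.** Let $k\ge3$. For every $\varepsilon>0$ there is $\beta\in(\frac12,\rho)$ such that $S_\beta(a)\le1$ for all $a\in[0,1]^k$ with $|a-\bar q|\ge\varepsilon$.

*Proof.* Apply (5) with $s=(\rho,\dots,\rho)$ and $u=0$. By Lemma 5, $S_\rho(a)\le1$, and equality forces $a=\pi\in\{\bar q,e_1,\dots,e_k\}$.

Fix $\beta_0\in(\frac12,\rho)$, and let $w=\|a-e_j\|_\infty$. The $j$th product in $S_{\beta_0}(a)$ is at most $1-w$, and every other product is at most $w^2$. Hence
$$S_{\beta_0}(a)\le1-\beta_0w+(k-1)w^{2\beta_0}\le1$$
for all sufficiently small $w$. Since $S_\beta$ is nonincreasing in $\beta$, there are fixed open neighbourhoods of the $e_j$ on which $S_\beta\le1$ for all $\beta\ge\beta_0$.

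The remaining points with $|a-\bar q|\ge\varepsilon$ form a compact set on which $S_\rho<1$. By continuity, $S_\beta\le1$ on this set when $\beta$ is close enough to $\rho$. ∎

## 3. The correction factor

From now on, fix $k\ge3$.

### Coordinates

The vectors
$$D_j(\bar q)=\log\tfrac{k}{k-1}\,(1,\dots,1)+\log(k-1)\,e_j$$
form a basis of $\mathbb R^k$, and each has coordinate sum $p_k\log k$. So the $D_j(q)$ form a basis for all $q\in\Delta$ near $\bar q$. Equations (2) say that
$$r\cdot D_j(q)=-\log q_j\qquad(1\le j\le k).\tag{6}$$
They therefore have a unique solution. It is continuous in $q$ and equals $(\rho,\dots,\rho)$ at $\bar q$.

Let $V=\{y\in\mathbb R^k:\sum_i y_i=0\}$. Define linear maps $\tau:\mathbb R^k\to\mathbb R$ and $Y:\mathbb R^k\to V$ by
$$\tau(D_j(q))=1,\qquad Y(D_j(q))=v_j:=e_j-q.$$
At $q=\bar q$ we have $\tau(x)=\sum_i x_i/(p_k\log k)$.

By continuity, we can fix a compact neighbourhood $Q_0$ of $\bar q$ in the interior of $\Delta$ on which these objects are defined, all coefficients of $\tau$ are positive, and
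$$\tfrac12<r_i<1-q_i\qquad(1\le i\le k).$$
**All implied constants below depend only on $k$, and in particular are uniform in $q\in Q_0$.**

Give $V$ the inner product
$$\langle y,y'\rangle=\sum_i\frac{1-q_i-r_i}{q_i(1-q_i)}\,y_iy_i'.$$
Its norm $\|\cdot\|$ is uniformly comparable to the Euclidean norm $|\cdot|$. Gradients in $y\in V$ are taken with respect to this inner product.

Since $\sum_jq_j(v_j)_i^2=q_i(1-q_i)$, we have
$$\sum_jq_j\|v_j\|^2=\sum_i(1-q_i-r_i)=2\gamma.\tag{7}$$
This identity is the source of the logarithmic exponent. It also shows that $0<\gamma<k/2$, and that $\gamma$ is bounded away from zero on $Q_0$.

Finally, on the orthant $\mathbb R_+^k=[0,\infty)^k$ we have
$$\tau(x)\asymp\sum_i x_i,\qquad\|Y(x)\|=O(\tau(x)).\tag{8}$$

### An explicit supersolution

Put $K=12k^2$. For $t\ge1$ and $y\in V$, define
$$\psi(t,y)=\gamma\log t+Kt^{-1/6}+G(t,y),\qquad G(t,y)=t^{1/6}\left(\sqrt{1+\frac{\|y\|^2}{t^{7/6}}}-1\right).$$
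Define also
$$\mathcal H\psi=\partial_t\psi+\frac12\|\nabla_y\psi\|^2-\frac12\sum_jq_j\nabla_y^2\psi[v_j,v_j].$$

By (7), the simpler function $\gamma\log t+\|y\|^2/(2t)$ is annihilated by $\mathcal H$. Our $\psi$ modifies it so as to have a small gradient and to satisfy a strict inequality.

**Lemma 7.** Write $\sigma=t^{-5/12}$.

**(a)** For all $t\ge1$ and $y\in V$, we have $\mathcal H\psi\le-t^{-7/6}$.

**(b)** In any region $\|y\|=O(t)$, all derivatives of $\psi$ of total order $m\in\{1,2,3\}$ are $O(\sigma^m)$. Moreover, $\partial_t^2\psi$ and $\partial_t\nabla_y\psi$ are $O(\sigma^3)$.

*Proof.* (a) Put
$$M=t^{1/6},\qquad R=\sqrt{1+\|y\|^2/(tM)},\qquad z=1-1/R\in[0,1).$$
Then $G=M(R-1)$, and differentiation gives
$$\nabla_yG=\frac y{tR},\qquad\partial_tG=\frac Mt\left(\frac{R-1}6-\frac{7(R^2-1)}{12R}\right).$$
Using $\|y\|^2=tM(R^2-1)$, we obtain
$$\partial_tG+\frac12\|\nabla_yG\|^2=-\frac{Mz^2}{2t}\Big(1+\frac56R\Big)\le-\frac{Mz^2}{2t}.$$
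By Cauchy–Schwarz,
$$\nabla_y^2G[v,v]=\frac{\|v\|^2}{tR}-\frac{\langle y,v\rangle^2}{t^2MR^3}\ge\frac{\|v\|^2}{tR^3}\ge\frac{(1-3z)\|v\|^2}{t}.$$
Together with (7) and $\gamma<k/2$, these give
$$\mathcal H\psi\le\frac1t\Big(3\gamma z-\frac{Mz^2}2-\frac K{6M}\Big)\le\frac1{tM}\Big(\frac{9\gamma^2}2-2k^2\Big)\le-\frac1{tM}.$$

(b) Put $L=t^{7/12}$ and $g_0(w)=\sqrt{1+\|w\|^2}-1$. For each fixed $m\ge0$,
$$\|\nabla^mg_0(w)\|=O\big((1+\|w\|)^{1-m}\big).$$
We have $\partial_t^lG=t^{1/6-l}g_l(y/L)$, where
$$g_{l+1}(w)=(\tfrac16-l)g_l(w)-\tfrac7{12}\langle w,\nabla g_l(w)\rangle.$$
By induction, each $g_l$ satisfies the same derivative estimates as $g_0$. Hence, for $l+m\le3$,
$$\|\partial_t^l\nabla_y^mG\|=O\big(Mt^{-l}L^{-m}(1+\|y\|/L)^{1-m}\big).$$

Now $M/L=\sigma$, $L^{-1}\le\sigma$ and $t^{-1}\le\sigma^2$. For $m\ge1$, the bound is therefore $O(\sigma^{2l+m})$. For $m=0$ and $l\ge1$, we use $1+\|y\|/L=O(t/L)$ to obtain $O(\sigma t^{1-l})=O(\sigma^{2l-1})$.

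Finally, for $l\ge1$ the $l$th derivative of $\gamma\log t+Kt^{-1/6}$ is $O(t^{-l})=O(\sigma^{2l})$. These estimates give all the claims. ∎

For a parameter $t_0\ge1$, define
$$\Psi(x)=\psi\big(t_0+\tau(x),Y(x)\big)\qquad(x\in\mathbb R_+^k).$$
By (8) and Lemma 7(b), with constants independent of $t_0$,
$$|\nabla^m\Psi(x)|=O\big((t_0+\tau(x))^{-5m/12}\big)\qquad(m=1,2,3).\tag{9}$$

## 4. The strengthened induction step

**Proposition 8.** There is a compact neighbourhood $Q\subseteq Q_0$ of $\bar q$ such that the following holds for all $q\in Q$, provided $t_0$ is sufficiently large in terms of $k$.

Let $x\in\mathbb R_+^k$ and $a\in[0,1]^k$. Let $J$ be the set of $j$ for which all coordinates of $D_j(a)$ are finite, and suppose that $x-D_j(a)\in\mathbb R_+^k$ for all $j\in J$. Then
$$Z:=\sum_{j\in J}\exp\big(-r\cdot D_j(a)+\Psi(x)-\Psi(x-D_j(a))\big)\le1.$$

*Proof.* We treat separately the splits $a$ near $q$ and all other splits.

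**Step 1: splits near $q$.** We find $\varepsilon>0$ such that $Z\le1$ whenever $q\in Q_0$, $|a-q|\le2\varepsilon$, and $t_0$ is large. The implied constants in this step do not depend on $\varepsilon$ or $t_0$, once $\varepsilon$ is small and $t_0$ is large.

For small $\varepsilon$, the point $a$ lies in a fixed compact subset of $(0,1)^k$. Thus $J=\{1,\dots,k\}$ and
$$D_j(a)=O(1),\qquad D_j(a)=D_j(q)+O(|a-q|).$$
Put $t=t_0+\tau(x)$ and $\sigma=t^{-5/12}$. Evaluate all derivatives of $\psi$ at $(t,Y(x))$, and write
$$\lambda=\nabla\Psi(x),\qquad\xi=\nabla_y\psi,\qquad B_j=\nabla_y^2\psi[v_j,v_j].$$
Then $\lambda,\xi=O(\sigma)$ and $B_j=O(\sigma^2)$. The chain rule and Lemma 7(b) give
$$\lambda\cdot D_j(q)=\partial_t\psi+\langle\xi,v_j\rangle,\qquad\nabla^2\Psi(x)[D_j(q),D_j(q)]=B_j+O(\sigma^3).\tag{10}$$

The segment from $x$ to $x-D_j(a)$ lies in $\mathbb R_+^k$, and $\tau$ varies by $O(1)$ along it. By (9), the third derivatives of $\Psi$ are $O(\sigma^3)$ on this segment. Taylor's theorem therefore gives
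$$\Psi(x)-\Psi(x-D_j(a))=\lambda\cdot D_j(a)+u_j,$$
where
$$u_j=-\tfrac12B_j+O(\sigma^2|a-q|+\sigma^3).\tag{11}$$

Let $\pi_j$ be the $j$th summand of $Z$ divided by $Z$, and put $\delta=\pi-q\in V$. By (6), that summand is $q_j\exp(O(\varepsilon+\sigma))$. Hence
$$\|\delta\|=O(\varepsilon+\sigma).\tag{12}$$

Apply (5) with $s=r-\lambda$. For large $t_0$, every $s_i$ is at least $\frac12$. Pinsker's inequality then yields
$$\log Z\le\Big(H(\pi)-\sum_i r_ih(\pi_i)\Big)+\sum_i\lambda_ih(\pi_i)+\Big(\pi\cdot u-|a-\pi|^2\Big).\tag{13}$$
We estimate these three terms in turn.

For the first, use (4) at the point $q$ together with (6), and then expand to second order in $\delta$:
$$\begin{aligned}
H(\pi)-\sum_i r_ih(\pi_i)&=\sum_i r_i\operatorname{kl}(\pi_i,q_i)-\sum_i\pi_i\log\frac{\pi_i}{q_i}\\
&=\frac12\sum_i\Big(\frac{r_i}{q_i(1-q_i)}-\frac1{q_i}\Big)\delta_i^2+O(\|\delta\|^3)\\
&=-\tfrac12\|\delta\|^2+O(\|\delta\|^3).
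\end{aligned}$$

For the second, use (4), (10) and $\sum_j\pi_jv_j=\delta$:
$$\begin{aligned}
\sum_i\lambda_ih(\pi_i)&=\sum_j\pi_j\,\lambda\cdot D_j(q)-\sum_i\lambda_i\operatorname{kl}(\pi_i,q_i)\\
&=\partial_t\psi+\langle\xi,\delta\rangle+O(\sigma\|\delta\|^2).
\end{aligned}$$

For the third, use (11) and $|a-q|\le|a-\pi|+|\delta|$. Since $C\sigma^2w-w^2\le C^2\sigma^4/4$ for all real $w$, we get
$$\pi\cdot u-|a-\pi|^2\le-\frac12\sum_jq_jB_j+O(\sigma^2\|\delta\|+\sigma^3).$$

Insert these estimates in (13), and use $\sigma\|\delta\|^2+\sigma^2\|\delta\|\le\sigma^3+\|\delta\|^3$. For some $C_1=C_1(k)$, we obtain
$$\log Z\le\partial_t\psi-\frac12\sum_jq_jB_j+\Big[\langle\xi,\delta\rangle-\frac12\|\delta\|^2+C_1\|\delta\|^3\Big]+C_1\sigma^3.$$

By (12), we may fix $\varepsilon$ small enough that $C_1\|\delta\|\le\frac14$ for all large $t_0$. If $\|\delta\|>4\|\xi\|$, the bracket is then at most $0$. Otherwise it is at most $\frac12\|\xi\|^2+64C_1\|\xi\|^3$. In both cases it is at most $\frac12\|\xi\|^2+O(\sigma^3)$. Lemma 7(a) now gives
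$$\log Z\le\mathcal H\psi+O(\sigma^3)\le-t^{-7/6}+O(t^{-5/4}).$$
This is negative when $t_0$ is large, since $t\ge t_0$ and $5/4>7/6$.

**Step 2: all other splits.** With $\varepsilon$ fixed as in Step 1, take $\beta<\rho$ from Lemma 6. Choose a compact neighbourhood $Q\subseteq Q_0$ of $\bar q$ so small that every $q\in Q$ satisfies
$$|q-\bar q|\le\varepsilon,\qquad\min_i r_i\ge\frac{\rho+\beta}2.$$
By (9), for large $t_0$ all first partial derivatives of $\Psi$ have absolute value at most $(\rho-\beta)/2$ throughout $\mathbb R_+^k$. The coordinates of $D_j(a)$ are nonnegative, so for $j\in J$,
$$-r\cdot D_j(a)+\Psi(x)-\Psi(x-D_j(a))\le-\beta\sum_iD_j(a)_i.$$
Thus $Z\le S_\beta(a)$. If $|a-q|>2\varepsilon$, then $|a-\bar q|\ge\varepsilon$, and Lemma 6 gives $Z\le1$. ∎

## 5. Proofs of the main results

### Proof of Theorem 2

The claims about $r$ and $\gamma$ were proved in Section 3. Take $Q$ and $t_0$ as in Proposition 8, with $t_0$ also large enough that $Kt_0^{-1/6}\le\gamma/2$ for all $q\in Q$.

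We claim that for nonempty families $X_1,\dots,X_k$, with $x_i=\log|X_i|$,
$$\Lambda(X_1,\dots,X_k)\le F(x):=\exp\big(r\cdot x-\Psi(x)+\Psi(0)\big).\tag{14}$$
We induct on $|\Omega|$. If $\Omega=\varnothing$, every $X_i$ equals $\{\varnothing\}$, and both sides are $1$.

Otherwise, choose $\omega\in\Omega$ and define families on $\Omega\setminus\{\omega\}$ by
$$X_i^0=\{A\in X_i:\omega\notin A\},\qquad X_i^1=\{A\setminus\{\omega\}:\omega\in A\in X_i\}.$$
Put $a_i=|X_i^1|/|X_i|$. Exactly one part of any partition contains $\omega$, so
$$\Lambda(X_1,\dots,X_k)=\sum_j\Lambda(X_1^0,\dots,X_{j-1}^0,X_j^1,X_{j+1}^0,\dots,X_k^0).$$

If $j\notin J$, one of the families in the $j$th term is empty, and that term vanishes. If $j\in J$, all these families are nonempty, and their logarithmic sizes form the vector $x-D_j(a)\in\mathbb R_+^k$. The induction hypothesis and Proposition 8 give
$$\Lambda(X_1,\dots,X_k)\le\sum_{j\in J}F(x-D_j(a))=F(x)Z\le F(x).$$
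This proves (14).

Now put $\theta=t_0/(t_0+\tau(x))\in(0,1]$. Since $G\ge0$ and $G(t_0,0)=0$,
$$\begin{aligned}
\Psi(x)-\Psi(0)&\ge-\gamma\log\theta-Kt_0^{-1/6}(1-\theta^{1/6})\\
&\ge-\gamma\log\theta-\frac\gamma2(1-\theta)\\
&\ge-\gamma\log\theta+\gamma\log\frac{1+\theta}2\\
&=\gamma\log\Big(1+\frac{\tau(x)}{2t_0}\Big).
\end{aligned}$$
By (8), $\tau(x)/(2t_0)\ge c\sum_i x_i$ for some $c=c(k)>0$. Substituting in (14) proves (3). ∎

### Proof of Theorem 1

*Upper bound.* Let $X$ be a family of $N$ sets. Replace each nonempty cell of its Venn diagram by a single point. This preserves $N$ and all disjoint-union relations, so we may assume that $\Omega=\bigcup_{A\in X}A$ is finite.

Take $X_1=\dots=X_{k-1}=X$ and $X_k=\{\Omega\setminus A:A\in X\}$. Then $\Lambda(X_1,\dots,X_k)$ counts exactly the tuples in the definition of $P_k$. Theorem 2 with $q=\bar q$ gives the upper bound, with $c_k=kc$.

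*Lower bound.* Following [1], let $X$ consist of all subsets of $[km]$ of size $m$ or $(k-1)m$. By Stirling's formula, its size is
$$N_m=2\binom{km}m\asymp k^{p_km}m^{-1/2}.$$
The number of tuples is
$$\frac{(km)!}{(m!)^k}\asymp k^{km}m^{-(k-1)/2}\asymp N_m^{k/p_k}m^{-\gamma_k}\asymp\frac{N_m^{k/p_k}}{(1+\log N_m)^{\gamma_k}}.$$
The function $P_k$ is nondecreasing and $N_{m+1}/N_m$ is bounded, so the lower bound follows for all $N\ge N_1$. For the finitely many smaller $N$, any family containing $\varnothing$ shows that $P_k(N)\ge1$. ∎

### Proof of Corollary 3

We may assume that all the families are nonempty. Apply Theorem 2 with $q_i=m_i/n$. After decreasing $c$ so that $c\le1/k$, we have $c\gamma<\frac12<r_i$. The right side of (3) is then increasing in each $|X_i|$, so we may replace $|X_i|$ there by $\binom n{m_i}$.

Uniformly for $q\in Q$, Stirling's formula gives
$$\binom n{m_i}\asymp n^{-1/2}e^{nh(q_i)},\qquad\frac{n!}{m_1!\cdots m_k!}\asymp n^{-(k-1)/2}e^{nH(q)}.$$
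By (4) and (6), $\sum_i r_ih(q_i)=H(q)$. Therefore
$$\Lambda(X_1,\dots,X_k)=O\big(e^{nH(q)}n^{-\gamma-\frac12\sum_i r_i}\big)=O\big(e^{nH(q)}n^{-(k-1)/2}\big)=O\Big(\frac{n!}{m_1!\cdots m_k!}\Big).\qquad∎$$
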